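\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cb}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of Li's theorem]{Shrinking intervals: a short proof of
Li's theorem on Hilbert $C^*$-modules without frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li proved that every infinite-dimensional commutative unital $C^*$-algebra has
a Hilbert module with no frame. We give a short proof in which the module is
written down directly: its generators are normalized indicator functions of
intervals that shrink to points. No almost disjoint families, theory of
continuous fields, or dilation of positive definite kernels is needed. The same
module gives a short proof of the recent noncommutative extension by Asadi and
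Hassanpour-Yakhdani.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert modules are right modules, and inner products are linear in the second
variable. A family $(x_j)_{j\in J}$ in a Hilbert module $X$ over a
$C^*$-algebra $A$ is a \emph{frame} \cite{FL,Li} if there is $C>0$ such that
\begin{equation}\label{frame}
 C\ip xx\le\sum_{j\in J}\ip{x}{x_j}\ip{x_j}{x}\le C^{-1}\ip xx
 \qquad(x\in X),
\end{equation}
where the sum converges ultraweakly in $A^{**}$. The set $J$ is arbitrary. The
frame is \emph{standard} if the sum converges in norm for every $x$. We write
$\ell^2_J(A)$ for the Hilbert module $\bigoplus_{j\in J}A$.

Frank and Larson deduced from Kasparov's stabilization theorem \cite{Kas} that
countably generated Hilbert modules over unital $C^*$-algebras have standard
frames. They asked about arbitrary modules \cite[Problem~8.1]{FL}, and Li
answered as follows.

\begin{theorem}[{Li \cite[Theorem~1.1]{Li}}]\label{main}
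For a unital commutative $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is finite-dimensional.
\item[(b)] For every Hilbert $A$-module $X$ there is a set $J$ with
$X\oplus\ell^2_J(A)\cong\ell^2_J(A)$.
\item[(c)] For every Hilbert $A$-module $X$ there are a set $J$ and a Hilbert
$A$-module $Y$ with $X\oplus Y\cong\ell^2_J(A)$.
\item[(d)] Every Hilbert $A$-module has a standard frame.
\item[(e)] Every Hilbert $A$-module has a frame.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The substance is (e)$\Rightarrow$(a), and most of the work lies in constructing
a suitable module over $A=C(Z)$.

Li \cite[Section~2]{Li} does this in four stages. He constructs an uncountable
almost disjoint family of injections $\mathbb N\to\mathbb N$. He interpolates
between the corresponding basis vectors to obtain a continuous field of Hilbert
spaces over $[0,1]$. He finds a continuous map $Z\to[0,1]$ with infinite range,
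by an induction on clopen sets. Finally he pulls the field back to $Z$. The
proof uses several results from the theory of continuous fields.

Amini, Asadi, Elliott and Khosravi \cite{AAEK} treated nonunital commutative
algebras, and noncommutative examples appeared in \cite{AH16,AFH}. Recently
Asadi and Hassanpour-Yakhdani \cite{AH26} proved that all Hilbert modules over
a $C^*$-algebra have frames if and only if it is isomorphic to a $C^*$-algebra
of compact operators. This gives a second proof of (e)$\Rightarrow$(a). They
use an uncountable set of binary sequences and the kernel
$\min\{1,m(s,t)r\}$, where $m(s,t)$ is the length of the common initial segment
of distinct sequences $s,t$ and $r\in[0,1]$. They prove it positive definite by
a telescoping decomposition into block matrices, and obtain a module from
Murphy's Kolmogorov decomposition theorem. They then control the elements of
this module through countable supports. These steps remain when their proof is
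specialized to $C(Z)$.

\subsection*{What is new}
The theorems in this note are known. The contribution is the module: the single
formula \eqref{xi} replaces both of the constructions above. It defines
functions from $Z$ itself into one fixed Hilbert space. Positivity of the inner
product is therefore automatic, and no existence theorem, quotient or pull-back
is needed. The combinatorics of sequences is replaced by one computation, the
length of the intersection of two intervals.

The concluding countability argument is due to Li \cite[Lemma~3.2]{Li}. We give
it in full, testing on countably many generators as in
\cite[Theorem~3.3]{AH26}. Beyond the definitions, our proof of
Theorem~\ref{main} uses only Gelfand duality, Urysohn's lemma and elementary
Hilbert space theory.

\section{Proof of Theorem~\ref{main}}

\subsection*{The implication (e)$\Rightarrow$(a)}
Let $A=C(Z)$ be infinite-dimensional, so that $Z$ is an infinite compact
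Hausdorff space. Take a countably infinite set $W\subseteq Z$ and an
accumulation point $p$ of $W$. Removing $p$ from $W$ if necessary, we have
$W=\{z_1,z_2,\dots\}$ and $p\in\overline W\setminus W$. Urysohn's lemma gives
continuous $h_n\colon Z\to[0,1]$ with $h_n(p)=0$ and $h_n(z_n)=1$. Then
$h=\sum_n2^{-n}h_n\ge0$ is continuous, vanishes at $p$, and is strictly
positive on $W$.

\medskip
\noindent\emph{The module.}
Let $H=L^2(\R)\oplus\ell^2(\R)$, and let $(\delta_s)_{s\in\R}$ be the standard
orthonormal basis of $\ell^2(\R)$. For $s\in\R$ and $z\in Z$ define a unit
vector of $H$ by
\begin{equation}\label{xi}
 \xi_s(z)=
 \begin{cases}
  h(z)^{-1/2}\,\mathbf 1_{[s,\,s+h(z)]}\in L^2(\R)&\text{if }h(z)>0,\\[2pt]
  \delta_s\in\ell^2(\R)&\text{if }h(z)=0.
 \end{cases}
\end{equation}
The intervals $[s,s+r]$ and $[t,t+r]$ overlap in length $\max\{r-|s-t|,0\}$.
Hence, whether or not $h(z)=0$,
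\begin{equation}\label{gram}
 \ip{\xi_s(z)}{\xi_t(z)}=1-\frac{|s-t|}{\max\{h(z),|s-t|\}}\qquad(s\ne t).
\end{equation}
So $\ip{\xi_s(z)}{\xi_t(z)}$ is continuous in $z$ for all $s,t$. For $z\in W$
the same formula gives $\|\xi_s(z)-\xi_t(z)\|^2\le2|s-t|/h(z)$, so there
$\xi_s(z)$ is continuous in $s$.

Let $X$ be the closed linear span of $\{\xi_sa:s\in\R,\ a\in A\}$ in the Banach
space of all bounded functions $Z\to H$ with the supremum norm. For $x,y\in X$
put $\ip xy(z)=\ip{x(z)}{y(z)}$. This function is continuous when $x,y$ lie in
the linear span, and hence for all $x,y\in X$ by uniform convergence. Since
$\|\ip xx\|=\|x\|^2$, the pointwise operations make $X$ a Hilbert $A$-module.

\medskip
\noindent\emph{It has no frame.}
Suppose that $(x_j)_{j\in J}$ is a frame of $X$, and put
$f_j(s,z)=\ip{x_j(z)}{\xi_s(z)}$. Evaluation at $z$, like every state of $A$,
extends to a normal state of $A^{**}$. Applying it to \eqref{frame} with
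$x=\xi_s$ gives
\begin{equation}\label{point}
 0<\sum_{j\in J}|f_j(s,z)|^2<\infty\qquad(s\in\R,\ z\in Z).
\end{equation}
At each point of the countable set $\Q\times W$, therefore, only countably many
$f_j$ are nonzero. So for all $j$ outside a countable set $J_0$, the function
$f_j$ vanishes on $\Q\times W$. It then vanishes on $\R\times W$ by continuity
in $s$, and on $\R\times\{p\}$ by continuity in $z$.

For each $j\in J_0$, Bessel's inequality shows that
$f_j(s,p)=\ip{x_j(p)}{\delta_s}$ is nonzero for only countably many $s$. Since
$\R$ is uncountable, some $s$ has $f_j(s,p)=0$ for every $j\in J$. This
contradicts \eqref{point}.

\subsection*{The other implications}
These are routine, and we follow \cite{FL,Li}. The implications
(b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial.

(a)$\Rightarrow$(b). Let $q_1,\dots,q_k$ be the minimal projections of
$A\cong\Cb^k$. A Hilbert $A$-module $X$ is the orthogonal sum of the Hilbert
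spaces $Xq_i$, whose inner products take values in $\Cb q_i$. Their dimensions
determine $X$ up to isomorphism. For $\ell^2_J(A)$ each dimension is $|J|$. So
(b) holds for any infinite $J$ with $|J|\ge\dim Xq_i$ for all $i$.

(c)$\Rightarrow$(d). Identify $X\oplus Y$ with $\ell^2_J(A)$, and write the
standard basis vectors as $e_j=x_j+y_j$ with $x_j\in X$ and $y_j\in Y$. For
$x\in X$, the element $\ip{x_j}{x}=\ip{e_j}{x}$ is the $j$th coordinate of $x$.
Hence $\sum_j\ip{x}{x_j}\ip{x_j}{x}=\ip xx$ in norm, and $(x_j)$ is a standard
frame. \qed

\section{Supplement: arbitrary $C^*$-algebras}

The proof of Theorem~\ref{main} is complete. To show that the simplification
does not depend on commutativity, we use the same module to prove the new
direction of the characterization in \cite{AH26}.

\begin{theorem}[Asadi and Hassanpour-Yakhdani \cite{AH26}]\label{nc}
Let $A$ be a $C^*$-algebra with a positive element $a$ whose spectrum has an
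accumulation point $p\ne0$. Then some Hilbert $A$-module has no frame.
\end{theorem}

By a standard criterion, quoted in \cite[Proposition~2.3]{AH26}, such an
element exists exactly when $A$ is not isomorphic to a $C^*$-algebra of compact
operators.

\begin{proof}
Let $Z$ be the spectrum of $a$ in the unitization $\widetilde A$, and identify
$C(Z)$ with $C^*(1,a)\subseteq\widetilde A$. Choose $z_n\in Z\setminus\{p\}$
with $z_n\to p$. Let $X$ be the Hilbert $C(Z)$-module constructed above from
$h(z)=|z-p|$. Let $E=X\otimes_{C(Z)}A$ be the interior tensor product
\cite[Chapter~4]{Lance}. It is a Hilbert $A$-module densely spanned by the
elements $\xi_t\otimes b$, and
$\ip{\xi_t\otimes b}{\xi_s\otimes c}=b^*\ip{\xi_t}{\xi_s}c$. Put
$\eta_s=\xi_s\otimes a$.

Extend evaluation at $z_n$ to a state $\varphi_n$ of $\widetilde A$, and let
$\varphi$ be a weak$^*$ cluster point of $(\varphi_n)$. On $C(Z)$, the state
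$\varphi$ is evaluation at $p$. For a state $\psi$, the seminorm
$\|b\|_\psi=\psi(b^*b)^{1/2}$ satisfies $\|bc\|_\psi\le\|b\|\,\|c\|_\psi$. For
$y\in E$ and $b\in A$ we have
\begin{align}
 \|\ip{y}{\eta_s-\eta_t}\|_{\varphi_n}
  &\le z_n\,\|y\|\,\|\xi_s(z_n)-\xi_t(z_n)\|,\label{cont}\\
 \|\ip{\xi_t\otimes b}{\eta_s}\|_{\varphi}
  &\le p\,\|b\|\,|\ip{\delta_t}{\delta_s}|=0\qquad(s\ne t).\label{orth}
\end{align}
Here \eqref{cont} follows from the Cauchy--Schwarz inequality
$\ip wy\ip yw\le\|y\|^2\ip ww$. Each $y\in E$ is the limit of a sequence of
finite sums of elements $\xi_t\otimes b$. So \eqref{orth} shows that
$\|\ip y{\eta_s}\|_\varphi=0$ for all but countably many $s$.

Suppose that $(y_j)_{j\in J}$ is a frame of $E$. By the upper bound in
\eqref{frame}, for $j$ outside a countable set $J_0$ we have
$\|\ip{y_j}{\eta_s}\|_{\varphi_n}=0$ for all $n$ and all $s\in\Q$. By
\eqref{cont} this extends to all $s\in\R$, and it then passes to the cluster
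point $\varphi$. Each $j\in J_0$ has $\|\ip{y_j}{\eta_s}\|_\varphi\ne0$ for
only countably many $s$. Hence some $s$ has
$\|\ip{y_j}{\eta_s}\|_\varphi=0$ for every $j\in J$. Since
$\varphi(\ip{\eta_s}{\eta_s})=p^2>0$, this contradicts the lower bound in
\eqref{frame}.
\end{proof}

\end{document}
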